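\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}{Case}
\newcommand\HH{{\mathcal H}}
\newcommand\out{{\rm out}}

\title{Knots and links with infinitely many bridge spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jang studied the prime, unsplittable links that admit infinitely many 3-bridge spheres up to isotopy. We determine all links with this property, and all prime knots with infinitely many 4-bridge spheres. For every $n$, we also give a necessary and sufficient condition for an $n$-bridge sphere of a knot to have infinitely many non-isotopic homeomorphic images.
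\end{abstract}

\section{Introduction}

A sphere $S\subset S^3$ is an \emph{$n$-bridge sphere} of a link $L$ if the tangle on each side of $S$ consists of $n$ boundary-parallel arcs. We do not require $n$ to be minimal. Two bridge spheres are \emph{isotopic} if an isotopy of the pair $(S^3,L)$ carries one to the other.

For each $n$, the number of isotopy classes is finite for the unknot and 2-bridge links \cite{Ota1,Ota2}, for torus knots \cite{Oza1} and for hyperbolic knots \cite{Cow}. Jang \cite{Jan1} found links with infinitely many 3-bridge spheres, and in \cite{Jan2} gave a characterization of such links among the prime, unsplittable ones. Her examples have at least two components. Her proof uses genus-2 Heegaard splittings and is confined to $n=3$. We remove both hypotheses and then treat larger $n$.

\begin{theorem}\label{thm3}
A link $L$ in $S^3$ admits infinitely many 3-bridge spheres up to isotopy if and only if one of the following holds.
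\begin{enumerate}
\item[(1)] $L$ is obtained from a hyperbolic 2-component 2-bridge link by replacing one component with a pattern $P(r_1,r_2)$, where $r_1,r_2$ are not both integers.
\item[(2)] $L$ is a connected sum of two hyperbolic 2-bridge knots or links.
\end{enumerate}
\end{theorem}

Here the pattern $P(r_1,\dots,r_k)$ is defined as follows. Cut a solid torus along $k$ meridian disks, each with two marked points, and fill the $i$-th ball with the rational tangle of slope $r_i\in\mathbb Q$. Integer slopes are the braids running from one disk to the next. The excluded slope $\infty$ is the tangle whose strings are separated by a meridian disk.

\begin{theorem}\label{thm4}
A prime knot admits infinitely many 4-bridge spheres up to isotopy if and only if it is a satellite of a hyperbolic 2-bridge knot with a pattern $P(r_1,r_2,r_3,r_4)$, where the $r_i$ are not all integers.
\end{theorem}

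For example, $4_1\#4_1$ has infinitely many 3-bridge spheres, and every Whitehead double of $4_1$ has infinitely many 4-bridge spheres.

\begin{remark}
In the notation of \cite{Jan2}, the links in Theorem \ref{thm3}(1) are the $L(q/2p;r_1,r_2)$ with $q\not\equiv\pm1\pmod{2p}$ and $r_1,r_2$ not both integers. The condition in \cite{Jan2} is taken modulo $p$, and the proof there yields $q\not\equiv\pm1\pmod p$. For odd $p$ the two conditions agree. For even $p\ge4$, the links with $q\equiv p\pm1\pmod{2p}$ must be added. These include the links built on the Whitehead link, and they fall under case (M3-2-1) of \cite{Jan2}. From that paper we use only the finiteness for atoroidal exteriors.
\end{remark}

Both theorems come from a criterion valid for all $n$. Let $T$ be a torus disjoint from $L$. Every bridge sphere $S$ can be assembled, along a solid torus $V$ bounded by $T$, from a bridge sphere $x$ of the companion link and a \emph{chain} $y$ of meridian disks for the pattern. Roughly, $x$ or $y$ \emph{rotates} if it can be moved back to itself while traveling a nonzero distance along $V$. The torus $T$ \emph{pins} $S$ if neither $x$ nor $y$ rotates, and $S$ cannot also be assembled along a solid torus on the other side of $T$. The last condition is automatic when $T$ is knotted. Precise definitions are in Sections \ref{sec-sys} and \ref{sec-glue}.

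\begin{theorem}\label{thmn}
Let $S$ be an $n$-bridge sphere of a link $L$, for any $n$.
\begin{enumerate}
\item[(1)] The images of $S$ under Dehn twists along a torus $T\subset S^3\setminus L$ fall into infinitely many isotopy classes if and only if $T$ pins $S$.
\item[(2)] If $L$ is a knot, the images of $S$ under all homeomorphisms of $(S^3,L)$ fall into infinitely many isotopy classes if and only if some JSJ torus of the exterior pins $S$.
\end{enumerate}
\end{theorem}

The existence of $(x,y)$ is essentially due to Schubert \cite{Schub} and Schultens \cite{Schul}. The main new step is its uniqueness (Proposition \ref{unique}). The closest results we know are the uniqueness theorems for connected sums of Heegaard splittings \cite{Bac,FS}. Our systems of spheres are the genus-0 case of the multiple bridge surfaces of Hayashi--Shimokawa \cite{HS} and Taylor--Tomova \cite{TT}.

We do not obtain explicit lists for $n\ge5$, since we do not classify the rotating bridge spheres and chains in general. Also, Theorem \ref{thmn} concerns one homeomorphism class at a time. We do not address the finiteness of the number of homeomorphism classes; see \cite[Section 7]{Oza2}.

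\section{Systems of spheres}\label{sec-sys}

From now on bridge spheres are cooriented. This changes the number of isotopy classes by a factor of at most two.

A \emph{body} is a pair $(X,\tau)$ built as follows. Take some products $(S^2,\text{points})\times I$ and some balls, each ball containing at most one unknotted arc. Connect the spheres $S^2\times\{1\}$ and the boundaries of the balls by 1-handles, in the pattern of a tree. Each 1-handle is either disjoint from $\tau$ (\emph{plain}) or meets $\tau$ in its core. The spheres $S^2\times\{0\}$ form $\partial_-X$, and the remaining boundary sphere is $\partial_+X$. An arc of $\tau$ is
\begin{itemize}
\item \emph{vertical} if it joins $\partial_+X$ to $\partial_-X$,
\item a \emph{real turn} if both its ends are on $\partial_+X$,
\item a \emph{ghost turn} if both its ends are on $\partial_-X$.
\end{itemize}
The ends of a ghost turn lie on different spheres. A body with $\partial_-X=\emptyset$ is a trivial tangle.

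Let $\tau$ be a link in $N=S^3$ or $S^2\times S^1$. A \emph{system} for $(N,\tau)$ is a finite family of disjoint cooriented spheres, called \emph{thin} and \emph{thick}. The thin spheres cut $N$ into \emph{pieces}. Each piece consists of a \emph{lower} and an \emph{upper} body whose common $\partial_+$ is a thick sphere. The coorientation points from a lower to an upper body across a thick sphere, and from an upper to a lower body across a thin sphere. The \emph{dual graph} has a vertex for each piece and an edge for each thin sphere.

Reading the upper bodies upside down gives a handle decomposition, with \emph{lower} handles of index $0,1$ and \emph{upper} handles of index $2,3$. A \emph{conflict} is a subarc of $\tau$ that joins two ghost turns and otherwise consists of vertical arcs.

\begin{lemma}\label{amalg}
Let $X$ be obtained by gluing pieces along a subtree of the dual graph, and suppose $X$ contains no conflict. Then its handles can be reordered so that the lower ones come first. This \emph{amalgamates} $X$ into a single piece, whose thick sphere is well defined up to isotopy. The result is the same if a smaller subtree is amalgamated first.
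\end{lemma}

\begin{proof}
This is the usual argument for Heegaard splittings; compare \cite[Proposition 3.1]{Lac}. Choose handle structures in which the only 1- and 2-handles meeting $\tau$ are the ghost turns. A 1-handle can be moved below a 2-handle if its feet miss the disks left by the 2-handle. The feet of a plain handle can be moved off these disks. A foot on $\tau$ is obstructed only by a 2-handle at the same point of $\tau$, which is a conflict. So the reordering exists.

Two handle structures on a body differ by slides of plain handles and by canceling balls against 1-handles. By general position these moves can be made away from the feet of the other handles. They do not change the union of the lower handles up to isotopy. Finally, amalgamating a smaller subtree is a partial reordering.
\end{proof}

Amalgamation removes turns only in adjacent pairs, one real and one ghost.

A \emph{height function} for $L$ is a Morse function $h$ on $S^3$ with two critical points, the \emph{poles}, such that the poles miss $L$ and $h|_L$ is Morse. Its level spheres give a system without ghost turns. This amalgamates to a bridge sphere $S(h)$ with one bridge for each maximum of $h|_L$.

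We use the standard fact that $S(h)$ and $S(h')$ are isotopic exactly when $h$ and $h'$ are joined by a path of height functions. Indeed, a crossing of critical values only reorders handles. Conversely, once all maxima are raised above all minima, $h$ is determined up to deformation by spines of the two trivial tangles, and each edge slide is realized by a deformation.

Fix an oriented component $J$ of $\tau$, with universal cover $\widetilde J$. All ghost turns below will lie on $J$. A \emph{labeling} assigns integers to the lifts of the points where $J$ meets the spheres. In the direction of $J$, the label must be constant along a vertical arc, increase by $1$ along a real turn, and decrease by $1$ along a ghost turn. Labels are carried along by isotopies and amalgamations. We fix the parities so that spheres glued later at equal labels have matching coorientations. Let $\sigma$ be the operation of adding $2$ to all labels.

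Let $P$ be a link in a solid torus $V$. Attach to $V$ a solid torus with the same meridian and with core $C$, to obtain $\widehat V\cong S^2\times S^1$. A \emph{chain of length $2m$} is a system for $(\widehat V,P\cup C)$ with $2m$ pieces arranged in a cycle, such that $C$ consists of one ghost turn in each piece. In terms of $V$, a chain consists of $2m$ meridian disks, alternately cooriented, together with a bridge sphere for each of the tangles $Z_1,\dots,Z_{2m}$ between them. It is labeled along $C$.

Suppose such a cycle has one extra piece, which $C$ crosses in a single vertical arc. This piece can be amalgamated with either neighbor. We say that the two resulting chains differ by a \emph{transfer}. We consider chains up to isotopy and transfers, and bridge spheres up to isotopy.

\begin{definition}
A labeled bridge sphere or chain $z$ \emph{rotates} if $\sigma^kz=z$ for some $k\ne0$.
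\end{definition}

\begin{lemma}\label{reduce}
Let $\HH$ be a labeled system. Assume either that $N=S^3$, or that $N=\widehat V$, $J=C$, and the ghost turns outnumber the real turns on $C$ by $2m>0$. Amalgamate adjacent pieces for as long as possible. The result $[\HH]$ is a labeled bridge sphere, respectively a labeled chain of length $2m$, and is independent of the choices.
\end{lemma}

\begin{proof}
Call a thin sphere \emph{free} if the two pieces glued along it contain no conflict. A leaf of the dual graph has no ghost turn, so its boundary is free. In $S^3$ the graph is a tree, and the process ends with one piece.

In $\widehat V$ the graph has exactly one cycle. After all leaves are absorbed, each piece has two boundary spheres and hence at most one ghost turn. Thus the cycle always has at least $2m$ edges. When no sphere is free, the ghost turns join end to end into a closed curve. This curve is $C$, so we have a chain.

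We prove independence by induction on the number of pieces. Let $e,e'$ be free spheres, and write $\HH/e$ for the amalgamation along $e$. Call $e,e'$ \emph{compatible} if gluing along both produces no conflict. In that case $[\HH/e]=[\HH/e']$ by Lemma \ref{amalg} and induction. Otherwise $e$ and $e'$ bound a common piece $X$, and a conflict runs through $X$ between ghost turns in its neighbors $Y,Y'$. It suffices to find a third free sphere compatible with both $e$ and $e'$.

If the graph has a leaf, its boundary will do. Otherwise the graph is a cycle. Both boundary spheres of $Y$ then belong to the same body, so no arc crosses $Y$ vertically, and likewise for $Y'$. Hence any third free sphere will do. If there is none, the ghost turns and the arc through $X$ close up to form $C$. Then $\HH/e$ and $\HH/e'$ differ by a transfer.
\end{proof}

Let $z$ be a point where $J$ meets a sphere of $\HH$. We \emph{perturb} at $z$ by inserting a small zigzag of $J$, consisting of two real turns. If the sphere is thin, we double it and put the zigzag in the new piece. Denote the result by $\HH_z$.

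\begin{lemma}\label{perturb}
If $\HH_z$ satisfies the hypotheses of Lemma \ref{reduce}, then $[\HH_z]$ rotates.
\end{lemma}

\begin{proof}
First, $[\HH_z]$ does not change when $z$ moves from one end of an arc of a body to the other. For a vertical arc this follows from Lemma \ref{amalg}. For a real turn, both perturbations give the same M-shaped arc. For a ghost turn $\gamma$, amalgamate the new piece with the one containing $\gamma$. One turn of the zigzag cancels $\gamma$. From either end, the effect is to replace the handle around $\gamma$ by a plain handle parallel to $\gamma$.

Now move $z$ once around $J$ and keep track of the labels. Exactly one lift of the zigzag passes each point of $\widetilde J$. We return to the same system with all labels changed by $\pm2$.
\end{proof}

\section{Gluing bridge spheres}\label{sec-glue}

We define a bridge sphere $x*y$ of $L$ in two settings.

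\medskip
\noindent\textbf{Along a torus.}
Let $V$ be a solid torus with core $J$ and boundary $T$ disjoint from $L$. Put $P=L\cap V$ and $L_\out=L\setminus V$. Let $x$ be a bridge sphere of $J\cup L_\out$, labeled along $J$ and meeting $J$ in $2m$ points. Let $y$ be a labeled chain of length $2m$ for $(V,P)$, with $C$ oriented opposite to $J$.

Glue $x\setminus V$ to the disks of $y$, matching equal labels in the infinite cyclic cover of $T$. This gives a sphere $H$. Shrink the balls $Z_i$ slightly and regard them as pieces. The rest of $S^3$ is a piece with thick sphere $H$. Let $x*y$ be the amalgamation of this system. A bridge sphere of this form is called \emph{standard for $V$}.

We can represent $x*y$ by a \emph{standard height function}. This means that $V$ is a tube around $J$ meeting the levels in disks, and $H$ is a level separating the maxima of $J\cup L_\out$ from the minima. To construct it, represent the bridge sphere of $Z_i$ by a radial function. Removing a radial arc that misses $P$ and ends on $T$ turns the spherical levels into disks. The two chains in a transfer are represented by the same height function, with $H$ above or below the extra piece. So $x*y$ is well defined.

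Let $t_\mu,t_\lambda$ be the meridional and longitudinal Dehn twists along $T$. The construction gives
\begin{equation}\label{rules}
\sigma x*\sigma y=x*y,\qquad t_\mu(x*y)=x*y,\qquad t_\lambda(x*y)=x*\sigma^{\pm m}y.
\end{equation}
We say that $T$ \emph{pins} $x*y$ if neither $x$ nor $y$ rotates, and $x*y$ is not standard for a solid torus on the other side of $T$.

\medskip
\noindent\textbf{Along a sphere.}
Let $R$ be a sphere meeting $L$ in two points and expressing it as a sum of links $L_1,L_2$ along components $J_1,J_2$, oriented coherently. Let $x,y$ be bridge spheres of $L_1,L_2$, labeled along $J_1,J_2$. Isotope each so that its point labeled $0$ lies at a fixed base point of $\widetilde J_i$. Let $x*y$ be the connected sum at these points.

To represent $x*y$ by a height function, cut $J_2$ open along the monotone arc labeled $0$, opening the maximum and the minimum at its ends. Insert the result as a small \emph{bead}, bounded by $R$, into the arc of $J_1$ labeled $0$. We again call this height function \emph{standard}.

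Suppose the bead lies just below a maximum of $J_1$. That maximum closes up the opened maximum of $J_2$. So $x$ and $y$ are joined by opening one maximum of $J_1$ and one minimum of $J_2$. The same description results if the bead lies on the other side of the maximum and is cut open on the other side of this minimum. Minima of $J_1$ are similar. Thus a bead can be \emph{slid} along the link through height functions, its own cut advancing one step at each critical point passed. In particular $\sigma x*\sigma y=x*y$ here too.

\medskip
The following two propositions are proved in Section \ref{sec-prop}.

\begin{proposition}\label{exist}
Let $T$ be a torus disjoint from $L$. Every bridge sphere of $L$ is standard for some solid torus bounded by $T$.
\end{proposition}

\begin{proposition}\label{unique}
In either setting, suppose that neither $x$ nor $y$ rotates. In the torus setting, suppose also that $T$ pins $x*y$. If $x'*y'$ is isotopic to $x*y$, then $(x',y')=(\sigma^kx,\sigma^ky)$ for some $k$.
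\end{proposition}

In particular, under these hypotheses the spheres $x*\sigma^ky$ with $k\neq0$ are not isotopic to $x*y$. On the other hand, if $x$ or $y$ rotates, then the spheres $\sigma^ix*\sigma^jy$ form only finitely many isotopy classes.

\section{Proofs of Theorems \ref{thm3}, \ref{thm4} and \ref{thmn}}

We use Haken's lemma for bridge spheres; see \cite{Dol,HS}, and \cite[Theorems 1 and 2]{MS} for a version in terms of plats.

\begin{fact}\label{haken}
Let $S$ be a bridge sphere of $L$. If $L$ is split, then some splitting sphere meets $S$ in one circle. If $L$ is unsplittable and composite, then $S$ is a connected sum of bridge spheres along some sphere that decomposes $L$ nontrivially.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thmn}]
(1) Write $S=x*y$ by Proposition \ref{exist}. By (\ref{rules}), the orbit of $S$ consists of the spheres $x*\sigma^{mk}y$. It is finite if $x$ or $y$ rotates. If $S$ is standard for both sides of $T$, then it is fixed by both meridional twists, and these generate all twists along $T$. In the remaining case $T$ pins $S$. By Proposition \ref{unique}, no nonzero power of $t_\lambda$ then fixes $S$.

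(2) Suppose no JSJ torus pins $S$. Let $\Lambda$ be the abelian group generated by the twists along the JSJ tori. By (1), the orbit $\Lambda S$ is finite.

The JSJ pieces are hyperbolic manifolds, torus knot exteriors, cable spaces and composing spaces \cite{Bud1}. Except for composing spaces, each has only finitely many mapping classes preserving the meridians and longitudes of its boundary. For a composing space $Y$, let $G_Y$ be the group of mapping classes supported in $Y$. Then $\Lambda$ and the $G_Y$ commute with one another and generate a subgroup of finite index in the mapping class group of $(S^3,L)$. It suffices to show that each $G_YS$ is finite.

Write $S=x*y$ along the boundary torus of $Y$ nearest to $L$. If that torus is peripheral, put $x=S$. Then $x$ is a labeled bridge sphere of a sum $J_1\#\cdots\#J_r$ of prime knots, and $G_Y$ acts only on $x$. By Fact \ref{haken}, induction and sliding, $x$ is represented by a row of beads $x_1,\dots,x_r$ on a 1-bridge unknot.

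By \cite{Bud2}, $G_Y$ is generated by twists along $\partial Y$ and by pure braids of the beads, performed by sliding one bead through the next. Such slides are paths of height functions, and they only shift labels. So every element of $G_Yx$ is obtained by shifting the labels of $x$ and of the $x_i$. The twists along $\partial Y$ realize a nonzero power of each of these shifts. Hence $G_YS$ meets only finitely many $\Lambda$-orbits. Each of them is finite, because $\Lambda$ commutes with $G_Y$.

The converse follows from (1).
\end{proof}

To obtain the explicit statements, we decide rotation in two cases.

\begin{lemma}\label{twobridge}
A nontrivial, unsplittable 2-bridge knot or link has finitely many labeled 2-bridge spheres up to $\sigma$. Such a sphere $x$ rotates if and only if the link is not hyperbolic.
\end{lemma}

\begin{proof}
Finiteness follows from \cite{Ota2}, where the 2-bridge sphere is shown to be unique. If the link is not hyperbolic, it is a closed 2-braid \cite{Men}. Then $x$ is the union of two pages around the braid axis, and turning the pages rotates $x$.

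Conversely, let an isotopy $g_s$ from the identity return $x$ to itself with shifted labels. The map $g_1$ preserves the two distinct curves on the four-punctured sphere that bound disks on its two sides. After iterating the isotopy, we may therefore assume that $g_1$ is isotopic to the identity on this punctured sphere.

Take a base point on $x$ near a point of $J$. The group of the punctured sphere maps onto the link group, so $g_1$ acts on the link group as conjugation by a power of the meridian $\mu$. It also acts as conjugation by the track of the base point. This track is $\mu^a\lambda^b$ with $\lambda$ the longitude and $b\ne0$, since the labels were shifted. So the link group has nontrivial center, and the link is not hyperbolic.
\end{proof}

Call a chain \emph{rational} if each of its disks meets the pattern twice and its bridge spheres are parallel to the spheres $\partial Z_i$.

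\begin{lemma}\label{rational}
The pattern $P=P(r_1,\dots,r_k)$ has finitely many labeled rational chains of a given length, up to $\sigma$. Such a chain rotates if and only if all $r_i$ are integers.
\end{lemma}

\begin{proof}
The disks $D_1,\dots,D_k$ between the tangles are incompressible in $V\setminus P$, since $r_i\ne\infty$. An innermost disk argument and parity show that every meridian disk meets $P$ at least twice.

Let $D$ be a twice-punctured meridian disk, with $\partial D$ disjoint from the $D_i$, that meets the $D_i$ minimally. Each intersection curve surrounds one puncture in both disks, or two punctures in both. A curve of the first kind, innermost in $D$, can be removed because rational tangles have no local knots. If all curves are of the second kind, the annulus of $D$ next to $\partial D$ cuts from a tangle a region containing no string. This region is a product because the tangle exterior is a handlebody, so again a curve can be removed.

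Hence $D$ lies in one tangle. It lifts to an annulus in the double branched cover of that tangle, which is a solid torus. So $D$ is parallel to some $D_i$. This proves finiteness.

In any chain of length $2m$, the link $P$ has at least $2m$ maxima, with equality exactly for rational chains. Transfers preserve this number. Thus in a transfer from a rational chain the extra piece has no turns, and the transfer is an isotopy.

If all $r_i$ are integers, then $P$ is a closed braid and the chain rotates. Conversely, suppose it rotates. In the infinite cyclic cover of $V$, one of its disks is then isotopic to a nontrivial translate. The double branched cover of this space is Seifert fibered over a strip, with an exceptional fiber for each lift of a non-integral tangle. The two disks lift to isotopic saturated annuli. An exceptional fiber between them could be homotoped to either side of one annulus, and hence into it. This is impossible, so all $r_i$ are integers.
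\end{proof}

We also need a count. Let $w$ be the least number of points in which a meridian disk of $V$ meets $P$. Then
\begin{equation}\label{count}
\text{the number of bridges of }x*y\ \ge\ mw+(\text{the number of bridges of $x$ on }L_\out).
\end{equation}
If $w=2$ and equality holds, then $y$ is rational and $P=P(r_1,\dots,r_{2m})$. If $L$ is prime and unsplittable and $T$ is essential, then $w\ge2$. Indeed, $w=0$ makes $T$ compressible, and $w=1$ makes $T$ peripheral or $L$ composite.

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose $L$ is as in (1), obtained from $J\cup J'$ by replacing $J$. Let $x$ be a 2-bridge sphere of $J\cup J'$, and let $y$ be a rational chain of length $2$. Neither rotates, by Lemmas \ref{twobridge} and \ref{rational}. The 3-bridge sphere $x*y$ has one bridge on $J'$. Since $J\cup J'$ is hyperbolic, every meridian disk of the solid torus $V'$ complementary to $V$ meets $J'$ at least twice. A sphere standard for $V'$ therefore has at least two bridges on $J'$. So $T$ pins $x*y$, and Theorem \ref{thmn}(1) applies.

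If $L$ is as in (2), take 2-bridge spheres $x,y$ of the summands. The 3-bridge spheres $x*\sigma^ky$ are pairwise non-isotopic by Lemma \ref{twobridge} and Proposition \ref{unique}.

Conversely, suppose $L$ has infinitely many 3-bridge spheres.

\begin{case}
$L$ is split.
\end{case}
By Fact \ref{haken}, each 3-bridge sphere is the sum of a 1-bridge sphere and a 2-bridge sphere along a splitting sphere. If $L$ has two unsplittable parts, the splitting sphere is unique up to isotopy, and there are finitely many sums by \cite{Ota1,Ota2}.

Otherwise $L$ is the trivial 3-component link. Up to homeomorphism, the bridge sphere is then a plane bisecting three round circles perpendicular to it. The mapping class group is generated by flipping a circle, exchanging two circles, and passing one through another \cite{Gol}. All of these can be performed with the circles bisected by the plane. So the bridge sphere is unique, and this case does not occur.

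\begin{case}
$L$ is unsplittable and composite.
\end{case}
By Fact \ref{haken}, each 3-bridge sphere is a sum $x*y$ of 2-bridge spheres of two nontrivial summands. These summands are prime, so the decomposing sphere is unique up to isotopy. There are finitely many $x$ and $y$ up to $\sigma$, so some pair has neither member rotating. By Lemma \ref{twobridge} both summands are hyperbolic, which is (2).

\begin{case}
$L$ is prime and unsplittable.
\end{case}
By \cite[Theorem 1.1]{Jan2}, such a link with atoroidal exterior has finitely many 3-bridge spheres. So there is an essential torus $T$. By Proposition \ref{exist}, infinitely many 3-bridge spheres $x*y$ are standard for one solid torus $V$ bounded by $T$.

Since $w\ge2$, (\ref{count}) gives $m=1$, so $J$ is unknotted. As $T$ is incompressible, $L_\out\ne\emptyset$. Hence $w=2$ and equality holds in (\ref{count}). Thus $J\cup L_\out$ is an unsplittable 2-bridge link, $P=P(r_1,r_2)$, and $y$ is rational. There are finitely many $x$ and $y$ up to $\sigma$, so some pair has neither member rotating. Lemmas \ref{twobridge} and \ref{rational} now give (1).
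\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose $K$ is a satellite as in the statement. Glue a 2-bridge sphere of the companion to a rational chain of length $4$. Neither rotates and the companion torus is knotted, so the torus pins the resulting 4-bridge sphere. Apply Theorem \ref{thmn}(1).

Conversely, let $K$ be a prime knot with infinitely many 4-bridge spheres. By \cite{Ota1,Oza1,Cow}, $K$ is a satellite. Fix a companion solid torus $V$. Every 4-bridge sphere is standard for $V$, with $m\ge2$ and $w\ge2$. By (\ref{count}), $m=w=2$. So the companion is a 2-bridge knot, $P=P(r_1,\dots,r_4)$, and the chain is rational. Lemmas \ref{twobridge} and \ref{rational} finish the proof as in Case 3.
\end{proof}

\section{Proofs of Propositions \ref{exist} and \ref{unique}}\label{sec-prop}

Let $F$ be the torus $T$ or the sphere $R$. Call a height function $h$ \emph{generic} if the poles miss $F$, the function $h|_F$ is Morse, and the critical values of $h$, $h|_L$ and $h|_F$ are all distinct. If $F=R$, we also require the two points $p,q$ of $R\cap L$ to be local extrema of $h|_R$. We first associate a pair $(x,y)$ with every generic $h$.

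A level curve of $h|_F$ is \emph{essential} if it bounds no disk in $F\setminus L$. Essential level curves exist and are mutually parallel. If $F=T$, one that is innermost in its level sphere yields a compressing disk for $T$. So they are meridians of a solid torus bounded by $T$, which we call $V$.

Let $W$ be the closure of either side of $F$. Attach to $W$ a pair $(U,\alpha)$. If $F=R$, this is a ball with an unknotted arc. If $F=T$, it is a solid torus with its core, having the same meridian as $V$. We obtain $(S^3,L_i)$, $(S^3,J\cup L_\out)$ or $(\widehat V,P\cup C)$.

Choose regular levels separating the critical values. We call the components of their intersections with $W$ \emph{slices}; these are planar surfaces. Close them up by disjoint disks in $U$, called \emph{caps}. A cap meets $\alpha$ once if its boundary is essential, and misses $\alpha$ otherwise. Caps are unique up to isotopy of $(U,\alpha)$ relative to $F$.

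The resulting spheres are the thin spheres of a system $\HH(h,W)$. In fact each piece is a single body, and we take its thick sphere parallel to $\partial_+$:
\begin{itemize}
\item A critical point of $h|_L$ gives a real turn.
\item A pole or an extremum of $h|_F$ gives a product, or a ball with at most one arc.
\item At a saddle of $h|_F$, the slices on one side contain an extra band. If removing the band splits a boundary curve in two, the piece is two products joined by a 1-handle. This handle is a ghost turn if both new curves are essential. If removing the band merges two curves, the piece is $S^2\times I$. It contains a real turn if both curves are essential.
\end{itemize}
Call a critical point \emph{lower} or \emph{upper} according to the body it produces. Since a product can be regarded as either, a critical point of $h|_F$ is lower precisely when $\nabla h$ points into $W$.

A saddle involving two essential curves on the same side of its level gives a real turn for one side of $F$ and a ghost turn for the other. Orient $\alpha$ oppositely for the two sides. A single labeling of the essential curves, lifted to the cyclic cover if $F=T$, then extends to labelings of both systems.

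If $F=T$, the outer system reduces to a bridge sphere meeting $J$ in $2m>0$ points. Hence Lemma \ref{reduce} applies to the inner system as well. We call the two reductions $[\HH(h,W)]$ the \emph{traces} of $h$. They are defined up to applying a power of $\sigma$ to both. The traces of a standard height function for $x*y$ are $x$ and $y$.

\begin{proof}[Proof of Proposition \ref{exist}]
We prove slightly more: \emph{if the essential level curves of a generic $h$ are meridians of $V$, then $S(h)$ is standard for $V$.} The moves are those of Schultens \cite[Lemmas 1--3]{Schul}. We recall them to check that they are paths of height functions and do not require $T$ to be knotted. Among generic functions joined to $h$ and having the same essential slope, choose one for which $h|_T$ has fewest critical points.

From any maximum of $h|_T$ there is an ascending arc to the pole that misses $L$ and meets $T$ only at maxima. Push these maxima over the pole, starting with the highest. This \emph{pole move} puts the pole on the other side of the chosen maximum and creates no critical points.

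The singular curve through a saddle consists of two \emph{lobes}. They bound disjoint \emph{lobe disks} in the level sphere. Suppose a lobe bounds a disk $\Delta\subset T$ with a single critical point, say a maximum. After a pole move, the ball between $\Delta$ and the lobe disk contains no pole. Compress its contents vertically and push them just below the lobe disk. This keeps $h|_L$ Morse. Now $\Delta$ can be flattened and tilted to cancel the maximum against the saddle, contradicting minimality.

Therefore every saddle has two essential lobes, and the third curve near it bounds a disk in $T$ with a single extremum. The \emph{type} of a saddle is the side of $T$ on which its lobe disks lie near their boundaries.

Suppose two saddles of different types are joined by a monotone annulus $A\subset T$. Let $D'$ be the lobe disk at the bottom of $A$. The level disks continuing $D'$ up along $A$ end in a disk that contains the other lobe disk $D$ of the upper saddle. Let $\Delta$ be the disk in $T$ above that saddle. Then $D'\cup A\cup\Delta\cup D$ bounds a ball lying above $D'$ and below $D$. After a pole move this ball contains no pole.

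Everything leaves this ball either downward through $D'$ or upward through $D$. Compress the ball to the level of $D'$, stretching vertically whatever leaves through $D$, and push the critical points inside it just below that level. Again $h|_L$ stays Morse. The annulus $A\cup\Delta$ is now nearly horizontal. Tilting it up toward the lower saddle replaces two saddles and a maximum by one saddle. The essential curve $\partial D$ survives, so this contradicts minimality.

Thus all saddles have the same type $W$, and $\HH(h,W)$ has only ghost turns on $\alpha$. Hence $\alpha$ is a closed path without backtracking in the dual graph. So $W=V$, and $\alpha$ runs once around the cycle. The inessential curves belonging to a given saddle lie in a branch leaving the cycle at that saddle, and these branches are disjoint. So every slice has at most one boundary curve.

After moving the poles out of $V$, all slices are disks, and $V$ is a tube around $J$. Raise the maxima and lower the minima of $J\cup L_\out$, with the tube and its contents following. The result is a standard height function.
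\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Join standard height functions for $x*y$ and $x'*y'$ by a path $h_s$. We show that the labeling can be continued along the path without changing the traces.

If $F=R$, we must keep $p$ and $q$ extrema. While $p$ is a regular point of $h_s|_L$, a small bump in $R$, varying continuously with $s$, achieves this. Two further local moves are needed. One changes $p$ from a maximum to a minimum, or back, by a dimple. The other is used when a critical point of $h_s|_L$ is about to pass through $p$. We then push $p$ across it along a thin finger following $L$.

Both moves occur in a small ball meeting $L$ in an unknotted arc. On each side they only add or delete adjacent real and ghost turns, or move a real turn between $L$ and $\alpha$. So they preserve the traces. The same applies to $q$.

By general position, $h_s$ is now generic except at finitely many times. At each such time there is a birth or death for $h_s|_F$, a pole crossing $F$, or a crossing of two critical values. Fix a side $W$ and a thin slab of levels containing the event. Only the pieces in this slab change.

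In a birth, a death or a pole crossing, the pieces involved are all lower or all upper. The same is true for a crossing of two critical points of the same kind. The union of these pieces is then a body, and they amalgamate to a sphere parallel to its $\partial_+$ both before and after the event. So the trace is unchanged.

It remains to exchange a lower critical point $a$ and an upper critical point $b$ in the same component of the slab. We compare the two orders.
\begin{itemize}
\item[(A)] $a$ lies below $b$. The pieces amalgamate to the capped slice $\Sigma$ between them.
\item[(B)] $b$ lies below $a$. Let $\Sigma_0$ be the union of the capped slices between them. If there is no conflict, the amalgamation is obtained from $\Sigma_0$ by performing the operation of $a$ on its upper side and that of $b$ on its lower side.
\end{itemize}
Unless $a$ and $b$ are saddles on the same component of a level set of $h|_F$, the two operations have disjoint supports, and (B) also gives $\Sigma$. So suppose they are such saddles. Let $Q\subset F$ be the neighborhood of that component, so that $\chi(Q)=-2$.

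If $Q$ has genus one, then $F=T$, and essential level curves before and after the event meet once. By the statement proved above, $x*y$ is then standard for both sides of $T$. This is excluded. Hence $Q$ is a four-holed sphere, and at most two of its boundary curves are essential.

Each of $a,b$ adds a band to the slices of $\Sigma_0$, and changes the caps in one of two ways.
\begin{itemize}
\item[(I)] If the band joins two curves, their caps are joined by a tube next to the band. The tube runs along $\alpha$ if both curves are essential, and is plain otherwise.
\item[(II)] If the band has both ends on one curve, its cap is cut along a chord. If both new curves are essential, a finger move across $\alpha$ first creates a puncture on each side of the chord. Otherwise the puncture of the cap, if it has one, must lie on the side of the essential new curve.
\end{itemize}

Suppose the requirements of $a$ and $b$ on the punctures can be met simultaneously. Then the amalgamation in (B) consists of the slice with both bands and some disks in $U$. Such a disk could meet $\alpha$ twice only if all four curves of $\partial Q$ were essential. So the disks are caps, and by uniqueness of caps the amalgamation is $\Sigma$.

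Otherwise the requirements clash at the puncture $z$ of a single cap. There are three possibilities:
\begin{itemize}
\item two tubes along $\alpha$ both need $z$ as a foot;
\item a tube needs $z$ on one side of a chord, and the other saddle needs it on the other side;
\item two chords need $z$ on disjoint sides.
\end{itemize}
Perturb (B) at $z$, so that $z$ becomes three consecutive punctures. Give $a$ the one from which $\alpha$ continues upward, give $b$ the one from which it continues downward, and leave the third between them. Both operations can now be performed. In each of the three cases the result is the slice with both bands, closed up by disks meeting $\alpha$ at most once. Again this is $\Sigma$. So the trace in order (A) is the reduction of a perturbed system, and it rotates by Lemma \ref{perturb}.

A clash occurs exactly when the number of real turns minus the number of ghost turns at $a$ and $b$ differs between the two orders. These numbers are opposite for the two sides of $F$, so a clash occurs for both sides at once. Moreover, order (A) for one side is order (B) for the other. Just before the first clash, one of the two traces would therefore rotate. But up to that time the traces are $x$ and $y$, which do not rotate.

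Hence no clash occurs. The labeling continues along the whole path, and the traces stay equal to $(x,y)$. At the end they equal $(x',y')$ up to a simultaneous power of $\sigma$.
\end{proof}

\end{document}
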